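# TRACE INEQUALITIES AND EXTENDED PLEATING RAYS IN MASKIT'S EMBEDDING

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Parkkonen determined the discrete groups on the extension of a rational pleating ray of Maskit's embedding, in a neighborhood of the cusp. We give an elementary proof that works on the whole extended ray. It rests on one inequality between the arguments of traces of Farey words, which lets us glue the convex core from ideal tetrahedra and two antiprisms. The same inequality identifies the groups with cusps of deformation spaces of Koebe groups.

For $\mu\in\mathbb C$, let $G[\mu]$ be the group of Möbius transformations generated by

$$S=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad T=\begin{pmatrix}-i\mu&-i\\-i&0\end{pmatrix}.$$

*Maskit's embedding* $\mathscr M$ consists of the $\mu$ in the upper half plane for which $G[\mu]$ is a terminal b-group of type $(1,1)$. Such a group is discrete and free on $S$ and $T$. Its set of discontinuity has a simply connected invariant component covering a punctured torus, and the other components cover a thrice punctured sphere.

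Each rational number $p/q$ determines a word $W_{p/q}$ and a *pleating ray* $\mathscr P_{p/q}\subset\mathscr M$, on which the trace of this word is real [10]. The ray ends at a cusp on $\partial\mathscr M$. Parkkonen [13] continued it to an *extended ray* $\mathscr P^+_{p/q}$ and asked which groups on it are discrete, and what they uniformize. We prove his answer in the following form (the definitions are in Section 1).

**5.1. Theorem.** *Let $r/s>p/q$ be Farey neighbors, and let $\mu\in\mathscr P^+_{p/q}\setminus\overline{\mathscr M}$. Then $G[\mu]$ is discrete if and only if $\operatorname{tr}W_{p/q}=2\cos(\pi/n)$ for an integer $n\ge3$. Each such value is taken at exactly one point $\mu_{p/q}(n)$, and these points converge to the cusp. At $\mu=\mu_{p/q}(n)$:*

1. *$F=\langle W_{p/q},W_{r/s}^{-1}W_{p/q}^{-1}W_{r/s}\rangle$ is a triangle group of signature $(n,n,\infty)$, and $G[\mu]$ is its HNN extension $F*_{W_{r/s}}$.*
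2. *$G[\mu]$ is geometrically finite, and $\Omega(G[\mu])/G[\mu]$ consists of a thrice punctured sphere and a sphere with one puncture and two branch points of order $n$.*

This contains Theorem 6.5 of [13], which concerns the points outside $\overline{\mathscr M}$ in an unspecified neighborhood of the cusp. It also confirms, for $n\ge3$, the suggestion made there that $n$ need not be large. The value $n=2$ means trace $0$. The definition of $\mathscr P^+_{p/q}$ excludes that endpoint, and we do not treat it.

Theorem 6.6 of [13] follows as well, with no appeal to a rigidity theorem for Kleinian groups. The groups $G_n[\tau]$ are recalled in Section 5.

**5.2. Theorem.** *For every $n\ge3$, the group $G[\mu_{p/q}(n)]$ is Möbius conjugate to the cusp group $G_n[\tau_{-s/q}]$ on the boundary of the deformation space $\mathscr M_n$ of Koebe groups.*

The proof in [13] perturbs a circle chain of the cusp group and builds Jordan curves from it, to which it applies Maskit's combination theorem [12]. We need no circle chains, no combination theorem and no information about the cusp group. Instead we follow the traces along the Farey path to $p/q$. Those to the right of $p/q$ stay in the first quadrant, those to the left stay in the fourth, and neighboring traces make an acute angle (Lemma 3.1). These conditions make an explicit list of polyhedra fit together.

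Much of the framework is known. The normalization in Lemma 1.1 and the method of continuity are Jørgensen's [9], [2]. Our labellings are Bowditch's Markoff maps [3], and counting branches at infinity is an idea of Keen and Series [10]. The layered triangulation goes back to Jørgensen and to Floyd and Hatcher [7]. The closest work is that of Guéritaud [8], who decomposed convex cores of punctured torus groups in this way and proved positivity of the tetrahedra by maximizing volume. Our bookkeeping of angles follows his. Chesebro [5] solves the corresponding gluing equations for groups generated by two parabolics, and gives examples of decompositions of Heckoid orbifolds. Akiyoshi, Sakuma, Wada and Yamashita [1], [2, Preface] announced, by way of Ford domains, that extended rays consist of holonomies of cone manifolds, so the statement for small $n$ was expected. What appears to be new is Lemma 3.1 and the short route it gives to these results.

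## Plan of the paper

Section 1 collects trace identities and defines the rays. Section 2 gives the necessary condition for discreteness. Section 3 proves the inequality, and Section 4 builds the convex core from it. Section 5 deduces the two theorems.

## NOTATION

Matrices lie in $\mathrm{SL}(2,\mathbb C)$, and $c(g)$ is the lower left entry of $g$. The set of discontinuity of $G$ is $\Omega(G)$. We write $\theta_x\in(-\pi,\pi]$ for the argument of $x\neq0$, and $\zeta$ for the variable on the Riemann sphere.

## 1. Farey words and extended rays

Fractions $a/b<c/d\le 1/0$ are *neighbors* if $bc-ad=1$. Set

$$W_{1/0}=S^{-1},\qquad W_{m/1}=S^{-m}T,\qquad W_{(a+c)/(b+d)}=W_{c/d}W_{a/b},$$

and let $t_u=\operatorname{tr}W_u$. In particular $t_{1/0}=2$ and $t_m=-i(\mu-2m)$.

Call $(A,B)=(W_{c/d},W_{a/b})$ a *Farey pair*. Every Farey pair arises from some $(S^{-1},S^{-m}T)$ by the moves $(A,B)\mapsto(A,AB)$ and $(A,B)\mapsto(AB,B)$. So it is a basis of the free group on $S$ and $T$, and

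$$K=AB^{-1}A^{-1}B=S^{-1}T^{-1}ST$$

does not depend on the pair. We have $\operatorname{tr}K=-2$. The traces $x,y,z,w$ of $A,B,A^{-1}B,AB$ therefore satisfy

$$z+w=xy,\qquad zw=x^2+y^2.\tag{1}$$

Here $z$ and $w$ are the traces at the third vertices of the two Farey triangles adjacent to the edge $(c/d,a/b)$. Eliminating $z$ gives Markoff's equation

$$x^2+y^2+w^2=xyw.\tag{2}$$

The word $W_{a/b}$ is a product of $b$ factors $S^{-m}T$ whose indices $m$ add up to $a$. Only the upper left entry of each factor depends on $\mu$, so

$$t_{a/b}=\bigl(-i(\mu-2a/b)\bigr)^b\bigl(1+O(\mu^{-2})\bigr)\qquad(\mu\to\infty).\tag{3}$$

From now on we conjugate $G[\mu]$ by $\zeta\mapsto-1/(\zeta+1)$.

**1.1. Lemma.** *In this coordinate $K(\zeta)=\zeta+2$, and $c(W_u)=t_u$ for all $u$. Thus $W_u\infty=W_u^{-1}\infty+1$ if $t_u\ne0$. For a Farey pair with $xyw\neq0$,*

$$B\infty-A^{-1}\infty=\frac{w}{xy},\qquad AB\infty-B\infty=\frac{x}{yw},\qquad A\infty-AB\infty=\frac{y}{xw}.\tag{4}$$

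*Proof.* Direct computation gives $K$, and shows that $c=\operatorname{tr}$ for $S^{-1}$ and $S^{-m}T$. If this linear relation holds for $A$, $B$ and $AB$, it holds for $A^2B=xAB-B$ and $AB^2=yAB-A$. So it holds for all $W_u$.

For (4), apply the identity

$$g\infty-h\infty=\frac{c(g^{-1}h)}{c(g)c(h)}$$

to $(g,h)=(B,A^{-1})$, $((AB)^{-1},B^{-1})$ and $(A,AB)$. □

We use two known facts about $\mathscr M$, and only to recognize the curve found in Section 3 as the extended ray.

* The ray $\mathscr P_{p/q}\subset\mathscr M$ is the component of $\{\mu: t_{p/q}\in\mathbb R,\ |t_{p/q}|>2\}$ that is asymptotic to $\operatorname{Re}\mu=2p/q$ as $\operatorname{Im}\mu\to+\infty$. Its endpoint is the cusp [10, Section 5].
* For $\mu\in\overline{\mathscr M}$, the group $G[\mu]$ is discrete and free on $S$ and $T$, and so has no elliptic elements (Chuckrow's theorem [6]).

**1.2. Definition** ([13]). The *extended ray* $\mathscr P^+_{p/q}$ is the component containing $\mathscr P_{p/q}$ of the set

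$$\overline{\mathscr P_{p/q}}\cup\{\mu\notin\overline{\mathscr M}:\operatorname{Im}\mu>0,\ t_{p/q}\in\mathbb R\setminus\{0\}\}.$$

## 2. A necessary condition for discreteness

The following is essentially Hecke's classical condition. We derive it from Shimizu's lemma [11, II.C.5]: a discrete group containing $\kappa(\zeta)=\zeta+1$ has no element $g$ with $0<|c(g)|<1$.

**2.1. Proposition.** *If $G[\mu]$ is discrete and $t_{p/q}=2\cos\alpha$ with $0<\alpha<\pi/2$, then $\pi/\alpha$ is an integer.*

*Proof.* For $W=S^{-1}$ or $T$ we have $\operatorname{tr}\kappa^{-1}W=\operatorname{tr}W-c(W)=0$. So $\kappa^{-1}W$ is an involution, and $\kappa^{-1}W\kappa=W^{-1}K$. Since also $\kappa^2=K$, the group $G[\mu]$ has index at most two in $\langle G[\mu],\kappa\rangle$, which is therefore discrete.

If $\pi/\alpha$ is not an integer, choose an integer $k$ with $0<|k\alpha-\pi|\le\alpha/2$. By the Cayley–Hamilton theorem,

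$$0<|c(W_{p/q}^k)|=2\cos\alpha\,\frac{|\sin k\alpha|}{\sin\alpha}\le\frac{\cos\alpha}{\cos(\alpha/2)}<1.$$

This contradicts Shimizu's lemma. □

## 3. An inequality along the ray

Let $p/q\notin\mathbb Z$, and let $m$ be its integer part. The geodesic from $1/0$ to $p/q$ crosses a *strip* of Farey triangles $\sigma_0,\dots,\sigma_N$, separated by edges $e_1=(m+1,m),e_2,\dots,e_N$. We call $1/0$ and $p/q$ the *ends* of the strip. Every other vertex is a *right* or a *left* vertex, according as it is greater or less than $p/q$. Each $e_k$ joins a right vertex to a left one.

Attach a complex number to each vertex. At $e_k$, write $x,y$ for the numbers at its right and left vertices, and $z,w$ for those at the third vertices of $\sigma_{k-1},\sigma_k$. We have a *labelling* if (1) holds at every $e_k$. A labelling is determined by its values on one triangle, and the traces $t_u$ form a labelling. The inequality we need is the open condition

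$$\theta_y<0<\theta_x<\theta_y+\frac\pi2\qquad\text{at every }e_k.\tag{$*$}$$

It includes the requirement that $x,y\ne0$, and it implies that $x$ and $y$ have positive real parts.

**3.1. Lemma.** *Suppose that a labelling is a limit of labellings satisfying $(*)$, and that its end labels are positive real numbers, at least one of them at most $2$. Then it satisfies $(*)$.*

*Proof.* Right labels lie in the closed first quadrant, left labels lie in the closed fourth quadrant, and end labels lie in both.

Let $x$ be the label of a right vertex. Let $y_0,\dots,y_l$ be the labels of its neighbors in the strip, in order. Then $l\ge2$, the vertices of $y_1,\dots,y_{l-1}$ are left vertices, and those of $y_0$ and $y_l$ are right vertices or ends. By (1), $xy_j=y_{j-1}+y_{j+1}$. Multiply by $\bar y_j$, take imaginary parts, and sum:

$$\operatorname{Im}x\sum_{j=1}^{l-1}|y_j|^2=\operatorname{Im}(y_0\bar y_1)+\operatorname{Im}(y_l\bar y_{l-1}).$$

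Both terms on the right are nonnegative. Hence

$$\text{if $x$ is real, then $y_0\bar y_1$ is real.}\tag{5}$$

Left vertices are treated in the same way, after complex conjugation.

*No label vanishes.* If $x=0$, then (2) gives $y_0=\pm iy_1$, and (5) gives $y_0=y_1=0$. Then all labels vanish, contrary to the hypothesis on the ends.

*No right or left label is real.* We now know that $0\le\theta_{y_0}-\theta_{y_1}\le\pi/2$. If $x$ is real, (5) forces $\theta_{y_0}=\theta_{y_1}=0$, so all labels are real. But at an end with label $0<t\le2$, equation (2) has no real solution, since $t^2+x^2+y^2-txy\ge t^2$.

*The angle $\theta_x-\theta_y$ is less than $\pi/2$.* Otherwise take the last edge $e_k$ at which it equals $\pi/2$. The vertex of $z$ is an end, or is joined by $e_{k-1}$ to an endpoint of $e_k$. In either case $\theta_y\le\theta_z\le\theta_x$. In the same way $\theta_y<\theta_w<\theta_x$, with strict inequalities by the choice of $k$. Hence

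$$2\theta_x-\pi<\theta_z+\theta_w<2\theta_x.$$

But $y^2$ is a real multiple of $x^2$, and so is $zw=x^2+y^2\neq0$. This is a contradiction. □

**3.2. Proposition.** *For each $t>0$, exactly one root $\mu(t)$ of $t_{p/q}(\mu)=t$ satisfies $(*)$. It depends continuously on $t$, and the curve $\mu(t)$, $t>0$, is the extended ray. The cusp is $\mu(2)$, and $\mu(t)\notin\overline{\mathscr M}$ exactly when $t<2$.*

*Proof.* By Lemma 3.1, the set where $(*)$ holds is open and closed in $\{\mu:t_{p/q}>0\}$. The roots of a polynomial vary continuously. So the number of roots satisfying $(*)$, counted with multiplicity, does not depend on $t$.

We count them for large $t=h^q$. By (3) the roots are

$$\mu=2p/q+i\varepsilon h+O(1/h),\qquad \varepsilon^q=1,$$

one for each $\varepsilon$. If $\varepsilon\ne1$, both $t_m$ and $t_{m+1}$ equal $\varepsilon h+O(1)$, so $(*)$ fails at $e_1$. If $\varepsilon=1$, then (3) gives

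$$\arg t_{a/b}=\frac{2b}{h}\Bigl(\frac ab-\frac pq\Bigr)+O(h^{-2}),$$

so $(*)$ holds. The number is therefore one.

It follows that $\mu(t)$ is continuous and traces out a component of $\{\mu:t_{p/q}\in\mathbb R\setminus\{0\}\}$. By its asymptotic direction, the part with $t>2$ is $\mathscr P_{p/q}$. For $t<2$ the word $W_{p/q}$ is elliptic, so $\mu(t)\notin\overline{\mathscr M}$. Finally, $\operatorname{Im}\mu=\operatorname{Re}t_m>0$. □

If $p/q=m$ is an integer, the extended ray is the line $\mu(t)=2m+it$, $t>0$. In this case we put $N=0$ and let $\sigma_0$ be the triangle $(1/0,m,m-1)$. Its labels are $2$, $t$ and $t-2i$.

## 4. Ideal polyhedra and discreteness

In this section $\mu=\mu(2\cos(\pi/n))$ with $n\ge3$, and $X=W_{p/q}$.

**4.1. Theorem.** *The group $G[\mu]$ is discrete and geometrically finite, with presentation $\langle S,T\mid X^n\rangle$. The quotient $\Omega(G[\mu])/G[\mu]$ consists of two spheres, of signatures $(\infty,\infty,\infty)$ and $(n,n,\infty)$.*

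We first describe the pieces of the convex core. An oriented ideal triangle in $\mathbb H^3$ has a *positive side*. For $(\infty,P,Q)$, this is the side above the half plane to the left of the line from $P$ to $Q$.

Let $(A,B)$ be the Farey pair of $e_k$. Let $\Delta_k$ be the ideal tetrahedron with *bottom faces* $(\infty,B\infty,A\infty)$ and $(B\infty,AB\infty,A\infty)$, and *top faces* $(\infty,B\infty,AB\infty)$ and $(\infty,AB\infty,A\infty)$.

**4.2. Lemma.** *The tetrahedron $\Delta_k$ is nondegenerate. It lies on the positive side of its bottom faces and on the negative side of its top faces. Its dihedral angles along $[\infty,AB\infty]$, $[\infty,A\infty]$ and $[\infty,B\infty]$, and along the opposite edges, are respectively*

$$\pi-2(\theta_x-\theta_y),\qquad \theta_z+\theta_w-2\theta_y,\qquad 2\theta_x-\theta_z-\theta_w.$$

*Proof.* The dihedral angles are the angles of the Euclidean triangle $B\infty,AB\infty,A\infty$. By (4) and (1), its side vectors are $x^2$, $y^2$ and their sum $zw$, all divided by $xyw$. By $(*)$ we have $0<2\theta_x-2\theta_y<\pi$, so the path through these three points turns right. Also $\arg zw=\theta_z+\theta_w$, since $z$ and $w$ have positive real parts. □

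The next lemma gives the piece at either end of the strip.

**4.3. Lemma.** *Let $W=W_u$ have trace $t=2\cos(\pi/\nu)$, where $3\le\nu\le\infty$. Let $x,y\neq0$ satisfy*

$$x^2+y^2+t^2=txy,\qquad -\frac\pi2<\theta_y\le0\le\theta_x<\frac\pi2,\qquad \omega:=\theta_x-\theta_y>0.$$

*Suppose that the path $W^{-1}\infty,P,WP,W\infty$ has side vectors*

$$\frac{a}{tb},\quad\frac{t}{ab},\quad\frac{b}{ta},\qquad\text{where }\{a,b\}=\{x,y\}.$$

*Then the convex hull $\Pi$ of the $\langle W\rangle$-orbits of $\infty$ and $P$ is an antiprism. Its boundary consists of two ideal $\nu$-gons, the bases, and the belt of triangles $W^j(\infty,P,WP)$ and $W^j(\infty,WP,W\infty)$.*

*Label the edge $[\infty,P]$ by $b$ and the edge $[\infty,WP]$ by $a$. The dihedral angle is $\pi+2\theta_y$ along the edge labelled $x$, it is $\pi-2\theta_x$ along the edge labelled $y$, and it is $\omega$ along the edges of the bases. The antiprism lies on the positive side of the belt if $a=y$, and on the negative side if $a=x$.*

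*Proof.* Translate so that $W^{-1}\infty=0$. Then $W(\zeta)=1-1/(t^2\zeta)$, and $P=a/(tb)$ is not real. Markoff's equation gives $P(1-P)=t^{-2}+b^{-2}$, so

$$(1-2\operatorname{Re}P)\operatorname{Im}P=\operatorname{Im}b^{-2}.$$

For either choice of $(a,b)$, the right side is zero or has the sign of $\operatorname{Im}P$. Hence $\operatorname{Re}P\le\frac12$. Exchanging $a$ and $b$ gives $\operatorname{Re}WP\ge\frac12$.

Now use a coordinate in which $W$ is a rotation about the origin through $2\pi/\nu$, or a translation if $\nu=\infty$. The two orbits become equally spaced points on two concentric circles, or on two parallel lines. Their hull is an antiprism, in which each vertex is joined to the two consecutive vertices of the other orbit that lie on either side of it.

The line $\operatorname{Re}\zeta=\frac12$ contains $\infty$ and the fixed points of $W$, and is orthogonal to $\mathbb R$. So it becomes the line through our vertex $\infty$ that is perpendicular to the two circles or lines. We have shown that $P$ lies weakly on the same side of it as $W^{-1}\infty$, and $WP$ weakly on the same side as $W\infty$. Thus $\infty$ is joined to $P$ and $WP$, and the belt is as stated.

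The link of $\infty$ is therefore the quadrilateral $0,P,WP,1$. If $a=y$, the three sides of the path have arguments $-\omega$, $-\theta_x-\theta_y$ and $\omega$. If $a=x$, the same arguments occur in reverse order. This gives the angles at $\infty$ and the side of the belt. The remaining angles follow from the symmetries of $\Pi$. □

If $\theta_x$ or $\theta_y$ is zero, some adjacent triangles of the belt are coplanar. This does no harm.

We apply the lemma twice. The vertices of each $\sigma_k$ carry words $A,B,AB$ for a Farey pair $(A,B)$.

* For $\sigma_N$ we have $AB=X$. Take $W=X$, $P=A^{-1}\infty$ and $(a,b)=(y,x)=(\operatorname{tr}B,\operatorname{tr}A)$. Here $WP=B\infty$, because $K$ fixes $\infty$. Call the antiprism $\Pi_+$.
* For $\sigma_0$ we have $A=S^{-1}$. Take $W=A$, $P=B\infty$ and $(a,b)=(x,y)=(\operatorname{tr}AB,\operatorname{tr}B)$. Call the antiprism $\Pi_-$.

The hypotheses hold by Lemma 1.1 and $(*)$. If $N=0$, they hold because $x>0$ and $y=t_{p/q}-2i$.

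*Proof of Theorem 4.1.* Let $\Gamma=\langle S,T\mid X^n\rangle$, and let $\rho:\Gamma\to G[\mu]$ be the natural surjection. In $\Gamma$ the element $X$ has order $n$ and $S$ has infinite order, since this is true of their images.

*Gluing.* In the universal cover of the punctured torus, let $o$ be the ideal point fixed by $K$. For a Farey pair $(A,B)$, the oriented quadrilateral $(o,Bo,ABo,Ao)$ is a fundamental domain, with side pairings $A$ and $ABA^{-1}$. Its sides have the slopes of $A$ and $B$. Its two diagonals give the ideal triangulations belonging to the two adjacent Farey triangles.

Let $\Sigma_k$ be the cover of the punctured torus with deck group $\Gamma$, triangulated according to $\sigma_k$. Map its triangles to ideal triangles of $\mathbb H^3$ by $go\mapsto\rho(g)\infty$. Build a space $Y$ as follows.

* Between $\Sigma_{k-1}$ and $\Sigma_k$, insert a copy of $\rho(g)\Delta_k$ for each $g\in\Gamma$. It realizes the exchange of diagonals in the corresponding quadrilateral.
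* The edges of slope $p/q$ cut $\Sigma_N$ into belts of $2n$ triangles. Attach to each belt the corresponding translate of $\Pi_+$.
* The edges of slope $1/0$ cut $\Sigma_0$ into infinite belts. Attach to each the corresponding translate of $\Pi_-$.

The space $Y$ is connected, $\Gamma$ acts on it by isometries, and its boundary is the union of the bases of the antiprisms. There is a $\rho$-equivariant map $D:Y\to\mathbb H^3$ that is isometric on each piece. By Lemmas 4.2 and 4.3, two pieces with a common face are mapped to opposite sides of it.

*Angles.* Consider an edge whose slope is a right vertex. Let $y_0,\dots,y_l$ be as in Lemma 3.1, and put $\theta_j=\arg y_j$. The edge first appears on top of a piece with angle $\pi-2(\theta_0-\theta_1)$. It is finally covered by a piece with angle $\pi-2(\theta_l-\theta_{l-1})$. These two pieces are tetrahedra, or antiprisms when $y_0$ or $y_l$ is an end label, whose argument is $0$. In between, the edge meets $l-1$ tetrahedra on each of its two sides. The total angle is

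$$\pi-2(\theta_0-\theta_1)+2\sum_{j=1}^{l-1}(\theta_{j-1}+\theta_{j+1}-2\theta_j)+\pi-2(\theta_l-\theta_{l-1})=2\pi.$$

For a left vertex the computation is the same, with the signs of all arguments reversed.

An edge of slope $p/q$ or $1/0$ lies on $\partial Y$. It meets one tetrahedron and two antiprisms, with total angle $(\pi-2\omega)+2\omega=\pi$.

If $N=0$, both antiprisms have $\theta_x=0$ and the same $\omega$. The totals are then $\pi+\pi$ at slope $m-1$, and $(\pi-2\omega)+2\omega$ at the two boundary slopes.

Thus $Y$ is a hyperbolic manifold with totally geodesic boundary, and $D$ is a local isometry.

*Completeness.* Take a small horoball $H$ at $\infty$, and cut off the vertices of all pieces by the horoballs $\rho(g)H$. The cuts match across faces, because $K$ preserves $H$. Also cut from the translates of $\Pi_-$, equivariantly, small horoballs at their parabolic fixed points. These miss the belts.

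Depth in the removed horoballs is a $\Gamma$-invariant $1$-Lipschitz function on $Y$, and its sublevel sets are compact modulo $\Gamma$. A Cauchy sequence stays in one sublevel set, on which closed balls of some fixed radius are compact. So $Y$ is complete.

*Embedding.* In a complete, locally compact length space, any two points are joined by a shortest path (Hopf–Rinow, [4, I.3.7]). The map $D$ takes small neighborhoods isometrically onto convex sets, so it takes such a path to a geodesic of the same length. Hence $D$ is an isometric embedding with closed convex image.

If $\rho(g)$ is close to the identity, then $g$ preserves $\Pi_+$, so $g$ lies in the finite group $\langle X\rangle$. Since $\rho$ is injective on that group, $\rho$ is faithful and $G[\mu]$ is discrete.

*The quotient.* The closed convex set $D(Y)$ is invariant and is spanned by parabolic fixed points. So it is the convex hull of the limit set. Its quotient has finite volume, so $G[\mu]$ is geometrically finite.

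The boundary components of $D(Y)$ are planes, and $\Omega(G[\mu])$ is the union of the disks that they face. Hence $\Omega(G[\mu])/G[\mu]$ is conformally $\partial Y/\Gamma$. Modulo $\langle X\rangle$, each base of $\Pi_+$ is an ideal monogon with a cone point of order $n$. The two monogons are glued along the edge of slope $p/q$, giving a sphere of signature $(n,n,\infty)$. In the same way the bases of $\Pi_-$ give a sphere of signature $(\infty,\infty,\infty)$. □

## 5. Proof of main results

*Proof of Theorem 5.1.* By Proposition 3.2, the points of $\mathscr P^+_{p/q}\setminus\overline{\mathscr M}$ are the $\mu(t)$ with $0<t<2$. The points $\mu_{p/q}(n)=\mu(2\cos(\pi/n))$ converge to the cusp $\mu(2)$. Proposition 2.1 shows that no other point of this arc gives a discrete group. Theorem 4.1 shows that these points do, and proves assertion 2.

For assertion 1, put $X=W_{p/q}$ and $Z=W_{r/s}$. They form a basis of the free group, so

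$$G[\mu]=\langle X,Z\mid X^n\rangle=\langle X,X',Z\mid X^n,\ X'^{\,n},\ Z^{-1}X^{-1}Z=X'\rangle.$$

This exhibits $G[\mu]$ as the HNN extension of $F=\langle X,X'\rangle$ by $Z$.

Let $(A,B)$ be the Farey pair with $AB=X$. Then $Z=AX^j$ for some $j\ge0$, so $F=\langle X,A^{-1}XA\rangle$. The edge $[A^{-1}\infty,B\infty]=A^{-1}[\infty,X\infty]$ separates a base of $\Pi_+$ from a base of $A^{-1}\Pi_+$. These bases are adjacent regular ideal $n$-gons in one plane, and $X$ and $A^{-1}XA$ are rotations of order $n$ about their centers. The two centers and a common vertex span a triangle with angles $\pi/n,\pi/n,0$. So $F$ is a triangle group of signature $(n,n,\infty)$. □

We turn to Koebe groups. For $n\ge3$, the group $G_n[\tau]$ of [13] is generated by

$$A_n=\begin{pmatrix}e^{-i\pi/n}&0\\0&e^{i\pi/n}\end{pmatrix},\qquad C_n[\tau]=\frac1{\sin(\pi/n)}\begin{pmatrix}\tau\cos(\pi/n)&-\tau\\ \tau^{-1}&-\tau^{-1}\cos(\pi/n)\end{pmatrix}.$$

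For large $|\tau|$ it is a Koebe group uniformizing a punctured torus, and $\tau^2$ is the coordinate on its deformation space $\mathscr M_n$.

Substitute $A_n$ and $C_n[\tau]$ for $S$ and $T$ in $W_u$, and call the trace $t^n_u$. The commutator again has trace $-2$, so these traces satisfy (1). As in (3),

$$t^n_{a/b}=\bigl(\tau\cot(\pi/n)\bigr)^b e^{i\pi a/n}\bigl(1+O(\tau^{-2})\bigr).\tag{6}$$

The ray of slope $p'/q$ in $\mathscr M_n$ is the branch of the real locus of $t^n_{p'/q}$ on which $\tau\to\infty$ and $\arg\tau\to-\pi p'/(qn)$. Its cusp $\tau_{p'/q}$ is the point where the trace has decreased to $2$. We take this description [13, Theorem 4.8] as the definition of $\tau_{p'/q}$, and use nothing else about $\mathscr M_n$.

We also need the Fricke–Vogt theorem: two pairs in $\mathrm{SL}(2,\mathbb C)$ whose commutators have trace different from $2$ are conjugate if they have the same triple $(\operatorname{tr}A,\operatorname{tr}B,\operatorname{tr}AB)$.

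*Proof of Theorem 5.2.* Put $p'=-s$. If $q=1$, each of the two groups is generated by a pair with traces $2$ and $2\cos(\pi/n)$ and commutator trace $-2$. By (1), this determines the trace of the product up to inverting a generator. So the groups are conjugate.

Let $q>1$, and label the strip of $p'/q$ by the traces $t^n_u$. By (6), far out on the ray, $\arg t^n_{a/b}$ tends to $(\pi/n)\ell(a/b)$, where $\ell(a/b)=a-bp'/q$. The function $\ell$ is positive on right vertices and negative on left ones. Its values at the endpoints of $e_1$ differ by $1$. The difference decreases along the strip, since the value at a mediant is the sum of the values at its parents. As $\pi/n<\pi/2$, condition $(*)$ holds far out on the ray. By Lemma 3.1 it holds all the way to $\tau_{p'/q}$, where the end labels are $2\cos(\pi/n)$ at $1/0$ and $2$ at $p'/q$.

Since $qr-ps=1$, the map

$$u\mapsto\frac{pu+r}{qu+s}=\frac pq+\frac1{q(qu+s)}$$

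is an automorphism of the Farey graph. It carries the strip of $p'/q$ onto the strip of $p/q$, sending $p'/q$ to $1/0$, $1/0$ to $p/q$, and right vertices to right vertices. It transports our labelling to one that satisfies $(*)$ and has labels $2$ at $1/0$ and $2\cos(\pi/n)$ at $p/q$.

At $e_1$, equation (2) now reads $(x-y)^2=-4$, and $(*)$ gives $x=y+2i$. So this is the labelling by the traces of $G[\mu]$ for $\mu=2m+iy$. By Proposition 3.2, $\mu=\mu_{p/q}(n)$. The two groups thus have generating pairs with the same triple of traces, and they are conjugate. □
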